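\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lie}{\mathcal{L}}
\begin{document}
\title{A short proof of geodesic rigidity for projective vector fields with a non-linearizable zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Ma proved that a projective vector field with a non-linearizable zero forces constant curvature, both on connected Riemannian 3-manifolds and on closed connected semi-Riemannian manifolds of dimension at least two. We give a short proof, in which the central case, degree of mobility two, is settled by taking traces in a Riccati equation.
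\end{abstract}

\section{Introduction}
\label{sec:intro}
Throughout, $(M^n,g)$ is a smooth connected semi-Riemannian manifold with $n\geq2$, and $\nabla$ is its Levi-Civita connection. The torsion-free connections with the same unparametrized geodesics as $\nabla$ are those of the form
\begin{equation}
\label{eqn:class}
\nabla+\eta\otimes\Id+\Id\otimes\eta,\qquad \eta\in\Gamma(T^*M).
\end{equation}
Two metrics are \emph{projectively equivalent} if their connections are related in this way. A vector field $X$ is \emph{projective} if its local flow preserves the class \eqref{eqn:class}, and \emph{affine} if it preserves $\nabla$. It is \emph{linearizable} at a zero $o$ if it is linear in some coordinates centred at $o$. We write $D(M,g)$ for the degree of mobility, recalled in Definition \ref{def:BM}.

The subject is guided by the projective Lichnerowicz--Obata conjecture, which for closed manifolds reads as follows.
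\begin{conjecture}
If $M$ is closed and carries a non-affine projective vector field, then $g$ or $-g$ is Riemannian of constant positive curvature.
\end{conjecture}
\noindent
Matveev \cite{Mat} proved the Riemannian case, and Bolsinov, Matveev and Rosemann \cite{BMR} the Lorentzian case. In arbitrary signature, the following result, which builds on work of Kiosak and Matveev \cite{KM}, reduces the conjecture to $D(M,g)=2$.
\begin{theorem}[Matveev, Mounoud {\cite[Corollary 5.2]{MM}}]
\label{thm:MM}
Let $M^n$ be closed and connected, $n\geq 2$. Suppose some metric on $M$ is projectively equivalent to $g$ and has a different Levi-Civita connection. Then either $D(M,g)=2$, or $cg$ is Riemannian of constant curvature $1$ for some constant $c\neq0$.
\end{theorem}

Another line of work draws rigidity from the behaviour of $X$ at a single zero. Nagano and Ochiai \cite{NO} treated closed Riemannian manifolds on which $X$ vanishes to order exactly two at a point. Ma \cite[Theorems 1.3 and 1.4]{Ma} assumed only that the zero is non-linearizable, and obtained the two theorems that we reprove here.
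\begin{theorem}
\label{thm:riem}
Let $(M^n,g)$ be a connected Riemannian manifold, $n\geq2$, and let $X$ be a projective vector field with a non-linearizable zero. Then $D(M,g)\geq3$. If $n=3$, then $g$ has constant sectional curvature.
\end{theorem}
\begin{theorem}
\label{thm:closed}
Let $(M^n,g)$ be a closed connected semi-Riemannian manifold, $n\geq2$, and let $X$ be a projective vector field with a non-linearizable zero. Then $g$ or $-g$ is Riemannian of constant positive sectional curvature.
\end{theorem}
\noindent
In \cite{Ma}, Theorem \ref{thm:riem} requires $n\geq3$. The sign in Theorem \ref{thm:closed} is left implicit there; the hypotheses do not distinguish $g$ from $-g$.

The work in both theorems lies in excluding $D(M,g)=2$. To do so, Ma derives normal forms for $X$ from the projective Cartan connection and, following Zeghib \cite{Ze}, studies the M\"obius dynamics of the eigenvalues of an associated tensor. His argument uses the splitting lemma \cite{BM1}, the global ordering of eigenvalues in Riemannian signature \cite{Mat}, and the constancy of non-real eigenvalues on closed manifolds \cite{BM2}.

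We need none of these. When $D(M,g)\leq2$, a tensor $L$ built from $\nabla X$ satisfies $\Lie_XL=p(L)$ for a quadratic polynomial $p$. If the roots of $p$ are distinct, the trace of a logarithm of $L$ gives an explicit connection preserved by $X$, so $X$ is linearizable. If they coincide, a trace identity shows that $X$ is affine. In the Riemannian case we differentiate this identity twice at the zero, and in the closed case we evaluate it at the extrema of $\tr L$. Apart from textbook facts, the only result we quote is Theorem \ref{thm:MM}. It is applied once, when $D(M,g)\geq3$, exactly as in \cite{Ma}.

Several ingredients are known. The Riccati equation goes back to Solodovnikov \cite{So} and is used in \cite{BMR,MV}. Analytic functions of tensors such as $L$ appear in \cite{BM1}, and evaluation at extrema is a device of \cite{MM}. The division into distinct and double roots is the infinitesimal form of the one in \cite{Ze,Ma}. Lemmas \ref{lemma:action}, \ref{lemma:unique} and \ref{lemma:three} are also known, and we include their proofs. Our contribution is the treatment of the two cases, in Theorem \ref{thm:double} and Propositions \ref{prop:riem} and \ref{prop:closed}.

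\section{Preliminaries}
\label{sec:prelim}
We use $R(u,w)=[\nabla_u,\nabla_w]-\nabla_{[u,w]}$. For tangent vectors $u,w$, define the endomorphisms
$$(u\odot w)z=g(w,z)u+g(u,z)w,\qquad (u\wedge w)z=g(w,z)u-g(u,z)w.$$
For every self-adjoint endomorphism $G$ we have
\begin{equation}
\label{eqn:odot}
\tr\bigl(G\circ(u\odot w)\bigr)=2g(Gu,w).
\end{equation}

\subsection{Projective vector fields and their zeros}
Let $X$ be projective and put $A=\nabla X$. By \eqref{eqn:class}, there is a 1-form $\phi$ with
\begin{equation}
\label{eqn:proj}
(\Lie_X\nabla)(u,w)=\nabla^2_{u,w}X+R(X,u)w=\phi(u)w+\phi(w)u.
\end{equation}
Thus $X$ is affine exactly when $\phi\equiv0$. Tracing over $w$ gives $d\tr A=(n+1)\phi$, so $\nabla\phi$ is symmetric. The variation of the curvature is therefore
$$(\Lie_XR)(u,w)z=(\nabla_u\phi)(z)\,w-(\nabla_w\phi)(z)\,u,$$
and its trace over $u$ is
\begin{equation}
\label{eqn:ric}
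\Lie_X\Ric=-(n-1)\nabla\phi.
\end{equation}

\begin{lemma}
\label{lemma:linear}
Suppose $X_o=0$ and, near $o$, $\phi=d(X\theta)$ for some smooth function $\theta$. Then $X$ is linearizable at $o$. In particular, this holds if $X$ is affine.
\end{lemma}
\begin{proof}
Since $\Lie_Xd\theta=\phi$, the local flow preserves $\nabla'=\nabla-d\theta\otimes\Id-\Id\otimes d\theta$. It also fixes $o$, so it is linear in normal coordinates of $\nabla'$ at $o$.
\end{proof}

\subsection{BM-structures}
\begin{definition}
\label{def:BM}
A BM-structure is a field $K$ of self-adjoint endomorphisms of $TM$ such that, for some vector field $\lambda_K$,
\begin{equation}
\label{eqn:BM}
\nabla_wK=w\odot\lambda_K\qquad\text{for all }w\in TM.
\end{equation}
Taking the trace shows that $\lambda_K=\frac12\grad\tr K$. The BM-structures form a vector space $B(M,g)$ containing $\Id$. Its dimension is the degree of mobility $D(M,g)$.
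\end{definition}

To the projective vector field $X$ we attach the self-adjoint tensor
\begin{equation}
\label{eqn:L}
L=A+A^*-\frac{2}{n+1}(\tr A)\,\Id.
\end{equation}
It satisfies $\tr L=\frac2{n+1}\tr A$, and hence $d\tr L=2\phi$.

\begin{lemma}[cf.\ \cite{EM,MV}]
\label{lemma:action}
Both $L$ and $\Lie_XL-L^2$ belong to $B(M,g)$.
\end{lemma}
\begin{proof}
Let $\mathrm{vol}$ be the volume density of $g$. For self-adjoint $K$, consider the weighted symmetric tensor $\sigma_K=Kg^{-1}\otimes\mathrm{vol}^{2/(n+1)}$. Equation \eqref{eqn:BM} says that $\sigma=\sigma_K$ satisfies
$$\nabla_i\sigma^{jk}=\delta_i^j\nu^k+\delta_i^k\nu^j\qquad\text{for some }\nu.$$
Replacing $\nabla$ by \eqref{eqn:class} adds $\delta_i^j\eta_l\sigma^{lk}+\delta_i^k\eta_l\sigma^{lj}$ to the left side, because the weight cancels the term $2\eta_i\sigma^{jk}$. So this linear condition depends only on the projective class, and $\Lie_X$ preserves its solutions.

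By \eqref{eqn:L}, $\Lie_X\sigma_{\Id}=-\sigma_L$. The Leibniz rule then gives $\Lie_X\sigma_K=\sigma_{K'}$ with $K'=\Lie_XK-KL$. Take $K=\Id$, and then $K=L$.
\end{proof}

The next lemma is used only for Theorem \ref{thm:riem}.
\begin{lemma}[Sinjukov \cite{Si}; see also \cite{EM}]
\label{lemma:unique}
Let $g$ be Riemannian and $K\in B(M,g)$. If $K$, $\lambda_K$ and $\dv\lambda_K$ vanish at one point, then $K\equiv0$. In particular, $K$ is determined by its restriction to any non-empty open set.
\end{lemma}
\begin{proof}
The tensor $H=\nabla\lambda_K$ is self-adjoint. The Ricci identity for $K$ reads $[R(u,w),K]=w\odot Hu-u\odot Hw$, that is,
\begin{equation}
\label{eqn:integrability}
[R(u,w),K]+[u\wedge w,H]=0.
\end{equation}
In an orthonormal basis, $\sum_i[e_i\wedge w,H]e_i=nHw-(\tr H)w$. Hence $H=\mu\,\Id+Q(K)$, where $\mu=\frac1n\dv\lambda_K$ and $Q$ is a linear bundle map built from $R$.

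Substitute this into $R(u,w)\lambda_K=(\nabla_uH)w-(\nabla_wH)u$ and trace over $w$. By \eqref{eqn:BM}, the result expresses $(n-1)d\mu$ linearly in $K$ and $\lambda_K$. So $(K,\lambda_K,\mu)$ solves a homogeneous linear ODE along every curve, and $M$ is connected.
\end{proof}

\section{The Riccati equation when $D(M,g)\leq2$}
\label{sec:local}
The following theorem plays the role of the parabolicity theorem \cite[Theorem 3.1]{Ma}. It holds in any signature.
\begin{theorem}
\label{thm:double}
Suppose $D(M,g)\leq2$ and the projective vector field $X$ has a non-linearizable zero $o$. Then there is $r\in\mathbb{R}$ such that $N=L-r\,\Id$ satisfies
\begin{equation}
\label{eqn:key}
\tr N^{k+2}=2\phi(N^kX)\qquad\text{on $M$, for all }k\geq0.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:linear}, $\phi\not\equiv0$. So $\tr L$ is not constant, and $\{\Id,L\}$ is a basis of $B(M,g)$. Lemma \ref{lemma:action} now gives
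$$\Lie_XL=p(L)$$
for a monic quadratic polynomial $p$ with constant real coefficients. On the other hand, $\Lie_XL=\nabla_XL+[L,A]$. Multiply by a polynomial $G(L)$ and take the trace. The commutator drops out, and \eqref{eqn:BM} and \eqref{eqn:odot} give
\begin{equation}
\label{eqn:trace}
\tr\bigl(G(L)\,p(L)\bigr)=2\phi\bigl(G(L)X\bigr).
\end{equation}
If $p(z)=(z-r)^2$, this is \eqref{eqn:key}. It remains to rule out distinct roots $r_1,r_2\in\mathbb{C}$.

Suppose $r_1\neq r_2$. Taking $G=p^{k-1}$ in \eqref{eqn:trace} at $o$ gives $\tr p(L_o)^k=0$ for all $k\geq1$. Thus $p(L_o)$ is nilpotent, and every eigenvalue of $L_o$ is $r_1$ or $r_2$. Choose disjoint open discs $D_1,D_2$ centred at $r_1,r_2$. Near $o$, all eigenvalues of $L$ lie in $D_1\cup D_2$, and the number $m_j$ of them in $D_j$, counted with multiplicity, is constant.

Let $F$ be a branch of $\log(z-r_2)$ on $D_1$ and a branch of $\log(z-r_1)$ on $D_2$. Then
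$$F'(z)\,p(z)=z-r_j\qquad\text{on }D_j.$$
The tensor $F(L)=\frac1{2\pi i}\oint F(z)(z-L)^{-1}dz$, with the integral taken over a fixed circle about $r_j$ in each $D_j$, is smooth near $o$. Differentiating under the integral sign and integrating by parts, we get
$$X\bigl(\tr F(L)\bigr)=\tr\bigl(F'(L)\,\Lie_XL\bigr)=\tr\bigl((F'p)(L)\bigr)=\tr L-m_1r_1-m_2r_2.$$
So $\theta=\frac12\operatorname{Re}\tr F(L)$ satisfies $d(X\theta)=\frac12d\tr L=\phi$. By Lemma \ref{lemma:linear}, $X$ is linearizable at $o$, a contradiction.
\end{proof}

\section{Rigidity for Riemannian and for closed manifolds}
\label{sec:global}
In each of the two settings, we show that \eqref{eqn:key} forces $X$ to be affine.

\subsection{Riemannian manifolds, proof of Theorem \ref{thm:riem}}
\begin{proposition}
\label{prop:riem}
Let $g$ be Riemannian and $X_o=0$. If \eqref{eqn:key} holds, then $X$ is affine.
\end{proposition}
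\begin{proof}
Write $\lambda=\lambda_N$, the vector field dual to $\phi$. We need only the case $k=0$ of \eqref{eqn:key}:
\begin{equation}
\label{eqn:square}
\tr N^2=2g(\lambda,X).
\end{equation}
All computations below are made at $o$. Since $N$ is self-adjoint and $g$ is definite, \eqref{eqn:square} gives $N=0$. By \eqref{eqn:L}, $A+A^*=2c\,\Id$ for some $c\in\mathbb{R}$.

Differentiating \eqref{eqn:square} in the direction $\lambda$ gives $0=2g(\lambda,A\lambda)$, so
\begin{equation}
\label{eqn:a}
c\,|\lambda|^2=0.
\end{equation}
Next take the Laplacian of \eqref{eqn:square}, using an orthonormal basis $e_i$. By \eqref{eqn:BM} and \eqref{eqn:odot}, the left side gives
$$2\sum_i\tr\bigl((e_i\odot\lambda)^2\bigr)=4(n+1)|\lambda|^2.$$
By \eqref{eqn:proj} and the symmetry of $\nabla\lambda$, the right side gives
$$4\sum_i g(\nabla_{e_i}\lambda,Ae_i)+2g\Bigl(\lambda,\sum_i\nabla^2_{e_i,e_i}X\Bigr)=4c\dv\lambda+4|\lambda|^2.$$
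Therefore
\begin{equation}
\label{eqn:b}
n\,|\lambda|^2=c\dv\lambda.
\end{equation}
Finally, $\Lie_X\Ric=\Ric(A\cdot,\cdot)+\Ric(\cdot,A\cdot)$ at $o$, so the trace of \eqref{eqn:ric} is
\begin{equation}
\label{eqn:c}
(n-1)\dv\lambda=-2c\,\mathrm{Scal}.
\end{equation}

If $c\neq0$, then \eqref{eqn:a} and \eqref{eqn:b} give $\lambda=0$ and $\dv\lambda=0$. If $c=0$, then \eqref{eqn:b} and \eqref{eqn:c} give the same. Lemma \ref{lemma:unique} yields $N\equiv0$, and hence $\phi\equiv0$.
\end{proof}

For dimension three we use a known bound; see \cite[Corollary 3]{KM} and \cite[Proposition 5]{MV}. The second half of the proof is a standard argument, cf.\ \cite{KM}.
\begin{lemma}
\label{lemma:three}
A connected Riemannian 3-manifold of non-constant curvature has $D(M,g)\leq2$.
\end{lemma}
\begin{proof}
By Schur's lemma, the open set $U$ where $\Ric$ is not a multiple of $g$ is non-empty. At $x\in U$, take an orthonormal eigenbasis $e_1,e_2,e_3$ of $\Ric$. Then $R(e_i,e_j)=k_{ij}\,e_i\wedge e_j$, and $k_{12},k_{23},k_{31}$ are not all equal.

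Let $K\in B(M,g)$. By \eqref{eqn:integrability}, the self-adjoint map $k_{ij}K+H$ commutes with $e_i\wedge e_j$. It is therefore diagonal, with equal $i$th and $j$th entries. Subtracting two such maps shows that $K$ is diagonal, and so is $H$. Summing the relations $k_{ij}(K_i-K_j)+H_i-H_j=0$ cyclically gives
$$(k_{12}-k_{31})K_1+(k_{23}-k_{12})K_2+(k_{31}-k_{23})K_3=0.$$
So the values at $x$ of all BM-structures lie in a two-dimensional space.

We may assume that some $K\in B(M,g)$ is not a constant multiple of $\Id$. If $K=\beta\,\Id$ on $U$ for a function $\beta$, then $d\beta(w)\Id=w\odot\lambda_K$ has rank at most two. This gives $d\beta=0$, contrary to Lemma \ref{lemma:unique}. So $K$ is nowhere scalar on some ball in $U$. On this ball, any $K'\in B(M,g)$ equals $\alpha K+\beta\,\Id$ for smooth functions $\alpha,\beta$, and \eqref{eqn:BM} gives
$$w\odot(\lambda_{K'}-\alpha\lambda_K)=d\alpha(w)K+d\beta(w)\Id.$$
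At each point some $w\neq0$ is killed by both $d\alpha$ and $d\beta$. Hence $\lambda_{K'}=\alpha\lambda_K$, and then $d\alpha=d\beta=0$. By Lemma \ref{lemma:unique}, $K$ and $\Id$ span $B(M,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
If $D(M,g)\leq2$, then $X$ is affine by Theorem \ref{thm:double} and Proposition \ref{prop:riem}. This contradicts Lemma \ref{lemma:linear}. So $D(M,g)\geq3$, and for $n=3$ Lemma \ref{lemma:three} gives constant curvature.
\end{proof}

\begin{remark}
Definiteness cannot be dropped from Proposition \ref{prop:riem}. On flat space of indefinite signature, take a constant null vector $\lambda\neq0$ and $X_x=g(\lambda,x)x$. Then $L=x\odot\lambda$ and $\Lie_XL=L^2$, so \eqref{eqn:key} holds with $r=0$, although $X$ is not affine.
\end{remark}

\subsection{Closed manifolds, proof of Theorem \ref{thm:closed}}
\begin{proposition}
\label{prop:closed}
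Let $M$ be closed, with $g$ of any signature. If \eqref{eqn:key} holds, then $X$ is affine.
\end{proposition}
\begin{proof}
At a critical point of $\tr N$ we have $\phi=0$, so \eqref{eqn:key} gives $\tr N^j=0$ for all $j\geq2$. At such a point $N^2$ is nilpotent, and hence $\tr N=0$. The maximum and the minimum of $\tr N$ are therefore both zero. Thus $\phi=\frac12d\tr N\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Lemma \ref{lemma:linear}, $X$ is not affine. Theorem \ref{thm:double} and Proposition \ref{prop:closed} then give $D(M,g)\geq3$. Since $M$ is closed, $X$ has a global flow $\Phi^t$. For some $t$, the metric $(\Phi^t)^*g$ is projectively equivalent to $g$ and has a different Levi-Civita connection. Theorem \ref{thm:MM} completes the proof.
\end{proof}

\end{document}
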